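\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\bb}{\mathbb}

\begin{document}

\title{Bounded stationary reflection by a product forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson obtained, from a proper class of supercompact cardinals, a model in which, for every singular $\mu > \aleph_\omega$, all stationary subsets of $\mu^+$ reflect but some stationary subset of $S^{\mu^+}_\omega$ reflects at no ordinal of cofinality above $\aleph_\omega$. We give a simpler proof. After making the supercompact cardinals indestructible, we force with one product of ground model posets, part of which is ordered modulo finite sets. The argument needs no iterated destruction of stationary sets, no master conditions, and no GCH.
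\end{abstract}

\maketitle

\section{Introduction}

Large cardinals can be used to make every stationary subset of the successor of a singular cardinal reflect. Magidor \cite{magidor} did this for $\aleph_{\omega+1}$, and Shelah \cite{shelah351} did it for all such successors at once. One may then ask how large the cofinalities of the reflection points have to be. This paper gives a new proof of the main theorem of \cite{lh}, which provides a global answer.

We follow the notation of \cite{jech}. For regular $\nu < \lambda$, $S^\lambda_\nu$ is the set of ordinals below $\lambda$ of cofinality $\nu$, and $S^\lambda_{>\nu}$ has the evident meaning for any cardinal $\nu$. Forcing posets may be preorders. A poset is \emph{$\theta$-closed} if decreasing sequences of length less than $\theta$ have lower bounds, and \emph{$\theta$-distributive} if any $\theta$ dense open sets have dense intersection. If $\pi : \bb{P} \rightarrow \bb{Q}$ is a projection and $G$ is $\bb{Q}$-generic, then the \emph{quotient} $\bb{P}/G$ is $\pi^{-1}[G]$. Forcing with it over $V[G]$ produces a $\bb{P}$-generic filter over $V$ that induces $G$.

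\begin{definition}
Let $\mu$ be a singular cardinal.
\begin{enumerate}
\item A set $T \subseteq \mu^+$ \emph{reflects at} $\delta < \mu^+$ if $\cf(\delta) > \omega$ and $T \cap \delta$ is stationary in $\delta$.
\item $\mathrm{Refl}(\mu^+)$ says that each stationary subset of $\mu^+$ reflects at some ordinal below $\mu^+$.
\item \emph{Bounded stationary reflection} holds at $\mu^+$ if $\mathrm{Refl}(\mu^+)$ holds and, for some stationary $S \subseteq \mu^+$, the cofinalities of the ordinals at which $S$ reflects are bounded below $\mu$.
\end{enumerate}
\end{definition}

Bounded stationary reflection cannot hold at $\aleph_{\omega+1}$. Answering a question of Eisworth, Cummings and Lambie-Hanson \cite{clh} showed that it can hold at $\mu^+$ simultaneously for all singular $\mu > \aleph_\omega$ that are not cardinal fixed points. Lambie-Hanson then removed the last restriction.

\begin{theorem}[Lambie-Hanson \cite{lh}] \label{main}
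Assume that the supercompact cardinals form a proper class. In some class forcing extension, the following hold for every singular cardinal $\mu > \aleph_\omega$:
\begin{enumerate}
\item $\mathrm{Refl}(\mu^+)$;
\item some stationary $S \subseteq S^{\mu^+}_\omega$ reflects at no member of $S^{\mu^+}_{>\aleph_\omega}$.
\end{enumerate}
\end{theorem}

The witnesses to (2) are added generically, and this creates a difficulty for (1). To reflect a stationary set $T \subseteq S^{\mu^+}_{>\aleph_\omega}$ by means of a supercompact $\kappa < \mu$, one first adds clubs disjoint from all the witnesses at cardinals in $(\kappa, \mu^+]$. Doing so might destroy the stationarity of $T$. The proof in \cite{lh}, the only earlier one known to us, kills the vulnerable sets $T$ in advance. It places an iteration of length $\mu^{++}$, with bookkeeping, at the limit stages of a class iteration. It then needs a nested induction to preserve cardinals and two constructions of master conditions to obtain reflection.

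Our observation is that no such $T$ is vulnerable if the final model already contains the sequence of clubs \emph{modulo finite sets}. This information reveals none of the individual clubs, so the witnesses stay stationary. On the other hand, a short argument (Lemma \ref{modfinite}) shows that recovering the actual clubs below $\mu$ preserves every stationary subset of $\mu^+$. We can therefore replace the iteration by a product. Reflection then comes from Laver indestructibility, applied to a tree of decreasing sequences of conditions. Fixed points require no separate treatment.

Several ingredients are borrowed. The combination of L\'evy collapses, approachability and generic non-reflecting sets comes from \cite{clh}, and our coordinate posets are variants of those in \cite{clh, lh}. Lemma \ref{modfinite} is inspired by Magidor and Shelah \cite{ms}, who showed that a countable product of collapses has a quotient with a good chain condition over its reduction modulo finite sets. Lemma \ref{top} is a standard approachability argument, modeled on the proof of Fact \ref{shelah}. Lemma \ref{tree} is a direct substitute for the absorption of strongly strategically closed posets into L\'evy collapses, which is used in \cite{lh} and goes back to \cite{magidor}. No result of \cite{clh} or \cite{lh} is assumed.

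Section \ref{prelim} lists the facts we quote and defines the coordinate posets. Section \ref{product} introduces the product, and Section \ref{preserve} contains three lemmas about its quotients. Theorem \ref{main} is proved in Section \ref{global}.

\section{Preliminaries on approachability and forcing} \label{prelim}

\begin{definition}
Let $\theta$ be regular and uncountable, and let $\vec{x} = \langle x_\alpha \mid \alpha < \theta \rangle$ list some bounded subsets of $\theta$. A limit ordinal $\delta < \theta$ is \emph{approachable via $\vec{x}$} if there is an unbounded $e \subseteq \delta$ of order type $\cf(\delta)$ such that $e \cap \beta \in \{x_\alpha \mid \alpha < \delta\}$ for all $\beta < \delta$. We write $\theta \in I[\theta]$ if, for some $\vec{x}$, club many $\delta < \theta$ are approachable via $\vec{x}$.
\end{definition}

If $\theta$ is inaccessible, then any list of all its bounded subsets shows that $\theta \in I[\theta]$. We use three well-known facts.

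\begin{fact}[Shelah \cite{shelah108}; see \cite{eisworth}] \label{shelah}
If $\nu < \theta$ are regular, $\theta \in I[\theta]$, and $T \subseteq S^\theta_\nu$ is stationary, then $T$ is still stationary in the ordinal $\theta$ after any $\nu^+$-closed forcing.
\end{fact}

\begin{fact} \label{small}
Let $\theta$ be regular and uncountable, and let $|\bb{Q}| < \theta$. If $\dot{C}$ is forced to be club in $\theta$, then $\{\alpha < \theta \mid {\Vdash_{\bb{Q}} \alpha \in \dot{C}}\}$ is club. In particular, $\bb{Q}$ preserves stationary subsets of $\theta$. Moreover, each stationary subset of $\theta$ in the extension has a stationary subset in the ground model.
\end{fact}

\begin{fact}[Laver \cite{laver}, Apter \cite{apter}] \label{laver}
There is a class forcing extension in which every supercompact cardinal $\kappa$ of the ground model is \emph{indestructibly supercompact}, meaning that it is supercompact and remains so after any $\kappa$-directed closed set forcing.
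\end{fact}

By Fact \ref{laver}, we may assume from now on that $V$ has a proper class of indestructibly supercompact cardinals. Let $\kappa_0 = \omega$, let $\kappa_{i+1}$ be the least indestructibly supercompact cardinal above $\kappa_i$, and take suprema at limits. Let $\Lambda$ be the class of limit ordinals $i > 0$ for which $\kappa_i$ is singular.

Fix $i \in \Lambda$, and write $\mu = \kappa_i$ and $\lambda = \mu^+$. We define two posets. The first will force $\lambda \in I[\lambda]$.

\begin{definition}
A condition in $\bb{A}_i$ is a function $a$ from a closed, bounded subset of $\lambda$ into $[\lambda]^{<\mu}$ such that:
\begin{enumerate}
\item $0 \in \dom(a)$ and $a(0) = \{0\}$;
\item each limit point $\delta$ of $\dom(a)$ has an unbounded subset $e$ such that, for all $\beta < \delta$, there is $\alpha \in \dom(a) \cap \delta$ with $e \cap \beta \subseteq a(\alpha)$.
\end{enumerate}
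The order is end-extension. We let $\hgt(a) = \max(\dom(a))$.
\end{definition}

The second poset has two orders. The weaker one adds a stationary set, and the stronger one also adds a club disjoint from it.

\begin{definition}
A condition in $\bb{B}_i$ is a pair $(s,c)$ such that:
\begin{enumerate}
\item $c$ is a closed, bounded subset of $\lambda$ and $0 \in c$;
\item $s \subseteq S^\lambda_\omega \cap \max(c)$ and $s \cap c = \emptyset$;
\item $s$ reflects at no ordinal of cofinality greater than $\kappa_\omega$.
\end{enumerate}
Let $(s',c') \preceq (s,c)$ if $\max(c') \geq \max(c)$ and $s' \cap (\max(c)+1) = s$. Let $(s',c') \leq (s,c)$ if, in addition, $c'$ end-extends $c$.
\end{definition}

Each poset has a trivial condition, of domain $\{0\}$ in $\bb{A}_i$ and equal to $(\emptyset, \{0\})$ in $\bb{B}_i$. By adding a single point, we can make $\hgt(a)$ or $\max(c)$ as large as we like below $\lambda$.

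\begin{lemma} \label{coordinates}
Let $\eta < \lambda$.
\begin{enumerate}
\item Suppose that $\langle a_\xi \mid \xi < \eta \rangle$ is decreasing in $\bb{A}_i$ and that, for each $\xi$, the set $\{\hgt(a_\zeta) \mid \zeta < \xi\}$ is contained in a value of $a_\xi$. Then the sequence has a lower bound.
\item Every $\leq$-decreasing $\eta$-sequence in $\bb{B}_i$ has a $\leq$-lower bound. If $\eta < \kappa_\omega$, the same is true for $\preceq$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta$ is a limit ordinal and that the heights $\hgt(a_\xi)$, or the maxima of the closed sets, are not eventually constant. Let $\delta < \lambda$ be their supremum.

In (1), $\bigcup_\xi a_\xi \cup \{(\delta, \emptyset)\}$ is a condition, since $e = \{\hgt(a_\xi) \mid \xi < \eta\}$ satisfies clause (2) of the definition at $\delta$.

In (2), let the sequence be $\langle (s_\xi, c_\xi) \mid \xi < \eta \rangle$, and let $s = \bigcup_\xi s_\xi$. Non-reflection needs to be checked only at $\delta$. For $\leq$, the set $\bigcup_\xi c_\xi$ is club in $\delta$ and disjoint from $s$, so $(s, \bigcup_\xi c_\xi \cup \{\delta\})$ is a lower bound. For $\preceq$, we have $\cf(\delta) < \kappa_\omega$, so $(s, \{0, \delta\})$ is a lower bound.
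\end{proof}

\section{A product ordered modulo finite sets} \label{product}

For each ordinal $i$, let
\[
\bb{Q}_i =
\begin{cases}
\Coll(\kappa_i^+, {<}\kappa_{i+1}) \times \bb{A}_i \times \bb{B}_i & \text{if } i \in \Lambda, \\
\Coll(\kappa_i^+, {<}\kappa_{i+1}) & \text{otherwise.}
\end{cases}
\]
For an interval $X$ of ordinals, let $\bb{P}_X$ be the full-support product of the $\bb{Q}_i$ for $i \in X$, with its product order $\leq$. If $X$ is unbounded, conditions are required to be trivial outside a set of coordinates. For $i \in \Lambda \cap X$, we denote the $\bb{A}_i$- and $\bb{B}_i$-parts of a condition $p$ by $a^p_i$ and $(s^p_i, c^p_i)$.

\begin{definition}
For finite $F \subseteq \Lambda$, the order $\leq_F$ is defined like $\leq$, except that $\preceq$ is used on $\bb{B}_i$ for $i \in F$. Let $q \leq^* p$ if $q \leq_F p$ for some finite $F$. We write $\bb{P}^F_X$ and $\bb{P}^*_X$ for the conditions of $\bb{P}_X$ under $\leq_F$ and $\leq^*$, respectively.
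\end{definition}

Thus $\bb{P}^\emptyset_X = \bb{P}_X$. Our final model will be an extension by $\bb{P}^*_{\mathrm{On}}$. Under each of these orders, splitting $X$ into two intervals factors the poset as a product. If $G$ is generic and $Y$ is a subinterval of $X$, then $G_Y$ denotes the induced generic on $Y$. When $j$ is a successor ordinal, $\kappa_j$ is inaccessible, and so $|\bb{P}_{[0,j)}| = \kappa_j$.

\begin{lemma} \label{projection}
If $q \leq_F p$, then there is $q' \leq p$ with $q' \leq_F q$. Consequently, the identity maps $\bb{P}_X \rightarrow \bb{P}^F_X \rightarrow \bb{P}^*_X$ are projections.
\end{lemma}

\begin{proof}
Form $q'$ from $q$ by replacing $c^q_i$ with $c^p_i \cup \{\max(c^q_i)\}$ for each $i \in F \cap X$. This set is disjoint from $s^q_i$, because $s^q_i \cap (\max(c^p_i)+1) = s^p_i$.
\end{proof}

\begin{definition}
A condition $q$ \emph{records} a sequence $\langle p_\xi \mid \xi < \eta \rangle$ of conditions if, for each $i \in \Lambda \cap X$, the set $\{\hgt(a^{p_\xi}_i) \mid \xi < \eta\}$ is contained in a value of $a^q_i$. A sequence is \emph{careful} if each term records the sequence of earlier terms.
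\end{definition}

In the next two lemmas, if $X$ is unbounded, dense sets are to be read as classes, and sequences of them are uniformly definable.

\begin{lemma} \label{careful}
Suppose that $j = \min(X)$ is zero or a successor, and let $r$ be a sequence of conditions of length $\eta \leq \kappa_j$.
\begin{enumerate}
\item The conditions recording $r$ are dense and open under each of our orders.
\item If $r$ is careful and $\leq_F$-decreasing, and either $F = \emptyset$ or $\eta < \kappa_\omega$, then $r$ has a $\leq_F$-lower bound.
\item $\bb{P}^F_X$, for every finite $F$, and $\bb{P}^*_X$ are $\kappa_j$-distributive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\kappa_j < \kappa_i$ for $i \in \Lambda \cap X$. The set of heights to be recorded at $i$ can therefore be appended as one new value of $a_i$. At coordinates where every term of $r$ is trivial, nothing needs to be done. Part (2) follows coordinatewise from Lemma \ref{coordinates} and the $\kappa_j^+$-closure of the collapses.

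For (3), let $D_\xi$, for $\xi < \kappa_j$, be dense and open under the given order. By Lemma \ref{projection}, they are dense and open under $\leq$. Below any given condition, (1) and (2) allow us to build a careful $\leq$-decreasing sequence $\langle p_\xi \mid \xi < \kappa_j \rangle$ with $p_\xi \in D_\xi$. A lower bound for it belongs to every $D_\xi$.
\end{proof}

\begin{lemma} \label{factor}
Let $G$ be generic for $\bb{P}^F_X$ or $\bb{P}^*_X$. Then $V[G]$ satisfies ZFC. If $j \in X$ is a successor, then every $\kappa_j$-sequence of ordinals in $V[G]$ lies in $V[G_{X \cap j}]$, which is an extension by a poset of size at most $\kappa_j$.
\end{lemma}

\begin{proof}
This is Easton's argument. Factor the poset at $j$, and let $D_\xi$, for $\xi < \kappa_j$, be dense and open. For each $\xi$ and each $u$ in the lower factor, the conditions $q$ in the upper factor such that $(u',q) \in D_\xi$ for some extension $u'$ of $u$ are dense and open. By distributivity, densely many $q$ have this property for all $\xi$ and $u$. For such a $q$ and each $\xi$, the members of $D_\xi$ of the form $(u',q)$ make up a set that is predense below $q$.

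In the class case, $j$ can be arbitrarily large, so the forcing is pretame. It therefore satisfies the forcing theorem and preserves all axioms of ZFC except possibly Power Set (see \cite{friedman}). Letting $D_\xi$ consist of the conditions deciding the $\xi$-th term of a sequence, we get the assertion about $\kappa_j$-sequences. That assertion gives Power Set.
\end{proof}

\begin{lemma} \label{approach}
Let $i \in \Lambda$, $k < i$, and $X = [k,i]$, and set $\mu = \kappa_i$ and $\lambda = \mu^+$. In any extension by $\bb{P}^F_X$ or $\bb{P}^*_X$, $\mu$ is a singular strong limit cardinal, $\lambda$ is its successor, and $\lambda \in I[\lambda]$.
\end{lemma}

\begin{proof}
By Lemma \ref{factor}, for every successor $j \in (k,i)$, the extension preserves $\kappa_j^+$ and satisfies $2^{\kappa_j} < \mu$ and $\cf(\lambda) > \kappa_j$. Since $\mu$ is singular, $\cf(\lambda) \neq \mu$. The first two assertions follow.

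Let $a$ be the union of the $\bb{A}_i$-parts of the conditions in the generic filter. Its domain is club in $\lambda$, and each of its values has fewer than $\mu$ subsets. Let $\vec{x} = \langle x_\alpha \mid \alpha < \lambda \rangle$ list all subsets of values of $a$. For club many $\delta$, $\delta$ is a limit point of $\dom(a)$ and all subsets of values of $a \restriction \delta$ are listed before $\delta$. For such a $\delta$, take the set $e$ from the definition of $\bb{A}_i$. Any unbounded subset of $e$ of order type $\cf(\delta)$ shows that $\delta$ is approachable via $\vec{x}$.
\end{proof}

Given a generic filter $G$ for any of our orders and $i \in \Lambda \cap X$, let $S_i = \bigcup_{p \in G} s^p_i$. Every proper initial segment of $S_i$ is an initial segment of some $s^p_i$. Hence $S_i$ reflects at no ordinal below $\kappa_i^+$ whose cofinality in $V$ exceeds $\kappa_\omega$.

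\section{Preserving stationary sets} \label{preserve}

Throughout this section, fix $i \in \Lambda$ and a successor ordinal $k < i$, and let
\[
X = [k,i], \qquad \kappa = \kappa_k, \qquad \mu = \kappa_i, \qquad \lambda = \mu^+.
\]
By Lemma \ref{careful}, none of the orders on $\bb{P}_X$ adds a $\kappa$-sequence of elements of $V$. We will enlarge an extension by $\bb{P}^*_X$, in at most three steps, to an extension by a $\kappa$-directed closed poset. The first step recovers the clubs below $\mu$. It is the reason for ordering modulo finite sets.

\begin{lemma} \label{modfinite}
Let $H$ be $\bb{P}^{\{i\}}_X$-generic, and let $G$ be the induced $\bb{P}^*_X$-generic filter. Every club in $\lambda$ in $V[H]$ contains a club belonging to $V[G]$.
\end{lemma}

\begin{proof}
Let $C \in V[H]$ be club in $\lambda$, and let $\dot{C}$ be a $\bb{P}^{\{i\}}_X$-name for $C$ that every condition forces to be club. In $V[G]$, define
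\[
D = \{\alpha < \lambda \mid \text{no } p \in G \text{ forces, in } \bb{P}^{\{i\}}_X, \text{ that } \alpha \notin \dot{C}\}.
\]
Since $H \subseteq G$, we have $D \subseteq C$. It suffices to show that $D$ is unbounded, for then its closure in $\lambda$ is the required club.

For each successor $j \in (k,i)$, regard $\dot{C}$ as a $\bb{P}_{[k,j)}$-name over $V[H_{[j,i]}]$. Let $C_j$ be the set of $\alpha < \lambda$ that every condition of $\bb{P}_{[k,j)}$ forces into $\dot{C}$ over that model. By Fact \ref{small}, $C_j$ is club. There are at most $\mu$ such $j$, so $\bigcap_j C_j$ is club in $V[H]$. We show that it is contained in $D$.

Suppose that $\alpha \notin D$, as witnessed by $p \in G$. Choose $q \in H$ and a finite $F$ with $q \leq_F p$, and choose a successor $j \in (k,i)$ above every element of $F \cap i$. Then $q \restriction [j,i] \leq_{\{i\}} p \restriction [j,i]$, so $p \restriction [j,i] \in H_{[j,i]}$. It follows that $p \restriction [k,j)$ forces $\alpha \notin \dot{C}$ over $V[H_{[j,i]}]$. Hence $\alpha \notin C_j$.
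\end{proof}

The second step adds the one remaining club, at $\lambda$ itself.

\begin{lemma} \label{top}
Let $H$ be $\bb{P}^{\{i\}}_X$-generic, and let $\nu$ be regular with $\kappa_\omega < \nu < \kappa$. In $V[H]$, the quotient $\bb{P}_X/H$ preserves every stationary $T \subseteq S^\lambda_\nu$.
\end{lemma}

\begin{proof}
Work in $V[H]$, and let $S = S_i$. The orders $\leq$ and $\leq_{\{i\}}$ differ only on $\bb{B}_i$, and $(s,c) \in \bb{B}_i$ belongs to the $\preceq$-generic filter exactly when $s = S \cap (\max(c)+1)$. The quotient is therefore equivalent to the poset $\bb{C}$ of closed, bounded $c \subseteq \lambda$ such that $c \in V$, $0 \in c$, and $c \cap S = \emptyset$, ordered by end-extension.

Let $c_0 \in \bb{C}$, and let $\dot{C}$ be a $\bb{C}$-name for a club in $\lambda$. Fix $\vec{x}$ witnessing $\lambda \in I[\lambda]$, a large regular $\chi$, and a well-order $\vartriangleleft$ of $H(\chi)$. Choose $M \prec (H(\chi), \in, \vartriangleleft)$ containing $\mu, \bb{C}, c_0, \dot{C}$, and $\vec{x}$, such that $\delta = M \cap \lambda$ belongs to $T$ and is approachable via $\vec{x}$.

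Some unbounded subset of $\delta$ of order type $\nu$ has all of its proper initial segments in $M$. Take its closure in $\delta$ and intersect this with a club in $\delta$ disjoint from $S$. We obtain a club $e \subseteq \delta \setminus S$ of order type $\nu$. Every proper initial segment of $e$ is a subset of a member of $M$ of size less than $\nu$. Since $2^\nu < \mu$ and $\mu \subseteq M$, these initial segments belong to $M$.

Define a decreasing sequence $\langle c_\xi \mid \xi \leq \nu \rangle$ as follows. Given $c_\xi$, let $(d_\xi, \beta_\xi)$ be the $\vartriangleleft$-least pair such that $d_\xi \leq c_\xi$, $\beta_\xi > \max(c_\xi)$, and $d_\xi \Vdash \beta_\xi \in \dot{C}$. Obtain $c_{\xi+1}$ by adding to $d_\xi$ the least element of $e$ above both $\max(d_\xi)$ and $\beta_\xi$. At limit stages, take the union and add its supremum.

We check by induction that $c_\xi \in \bb{C} \cap M$ for all $\xi < \nu$. At a successor step, $(d_\xi, \beta_\xi) \in M$, so the required element of $e$ exists. At a limit $\xi < \nu$, the supremum $\gamma$ is below $\delta$ and is a limit point of $e$, so $\gamma \notin S$. The union is in $V$ by distributivity, so $c_\xi \in \bb{C}$. The construction up to $\xi$ is definable from $\xi$, $e \cap \gamma$, and the parameters above, so $c_\xi \in M$.

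At stage $\nu$, the supremum is $\delta$, because $e$ has order type $\nu$. As $\cf(\delta) > \omega$, we have $\delta \notin S$, and hence $c_\nu \in \bb{C}$. The $\beta_\xi$ are cofinal in $\delta$, so $c_\nu$ forces $\delta \in T \cap \dot{C}$.
\end{proof}

The third step makes the whole extension directed closed.

\begin{lemma} \label{tree}
Suppose that either $F = \emptyset$, or $F = \{i\}$ and $k < \omega$. There are a $\kappa$-directed closed poset $\bb{R}$ forcing $\cf(\lambda) = \kappa$ and a projection $\pi : \bb{R} \rightarrow \bb{P}^F_X$ such that, for every $\bb{P}^F_X$-generic $H$, the quotient $\bb{R}/H$ is $\kappa$-closed in $V[H]$.
\end{lemma}

\begin{proof}
Let $\bb{R}$ consist of the careful $\leq_F$-decreasing sequences that begin with the trivial condition and have successor length less than $\kappa$. Order $\bb{R}$ by end-extension, and let $\pi(r)$ be the last term of $r$. By Lemma \ref{careful}(1), $\pi$ is a projection.

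A directed subset of $\bb{R}$ is a chain. The union of a chain of size less than $\kappa$ is careful and has length less than $\kappa$, so Lemma \ref{careful} allows us to extend it by one more term. Thus $\bb{R}$ is $\kappa$-directed closed. The union of an $\bb{R}$-generic filter has length at most $\kappa$, and by density the heights of the $\bb{A}_i$-parts of its terms are cofinal in $\lambda$. Since $\bb{R}$ adds no sequences of length less than $\kappa$, it forces $\cf(\lambda) = \kappa$.

Finally, in $V[H]$, let $r$ be the union of a decreasing sequence in $\bb{R}/H$ of length less than $\kappa$. All terms of $r$ are in $H$, and $r \in V$ by distributivity. Consider the conditions $q \in \bb{P}^F_X$ that record $r$ and, for each term $p$ of $r$, either extend $p$ or are incompatible with $p$. They are dense by Lemma \ref{careful}(1) and (3), so some such $q$ is in $H$. This $q$ extends every term of $r$, and $r^\frown \langle q \rangle$ is a lower bound in $\bb{R}/H$.
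\end{proof}

\section{Global bounded stationary reflection} \label{global}

We first obtain reflection before any cardinals below $\kappa$ have been collapsed.

\begin{proposition} \label{reflect}
Let $i, k, X, \kappa$, and $\lambda$ be as in Section \ref{preserve}. Let $\nu < \kappa$ be regular, and assume that $k < \omega$ or $\nu > \kappa_\omega$. If $G$ is $\bb{P}^*_X$-generic and $T \subseteq S^\lambda_\nu$ is stationary in $V[G]$, then, in $V[G]$, there are unboundedly many inaccessible $\alpha < \kappa$ such that $T$ reflects at an ordinal of cofinality $\alpha$.
\end{proposition}

\begin{proof}
Force over $V[G]$ with $\bb{P}^{\{i\}}_X/G$. By Lemma \ref{modfinite}, $T$ remains stationary. If $k > \omega$, force further with the quotient from Lemma \ref{top}, which also preserves the stationarity of $T$. In either case we reach a model $V[H]$ to which Lemma \ref{tree} applies. Force over it with $\bb{R}/H$, obtaining an $\bb{R}$-generic filter $K$ over $V$. In $V[H]$, this last forcing is $\kappa$-closed and $\lambda \in I[\lambda]$ holds by Lemma \ref{approach}. By Fact \ref{shelah}, $T$ is stationary in $\lambda$ in $V[K]$.

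In $V[K]$, we have $\cf(\lambda) = \kappa$, and $\kappa$ is supercompact by indestructibility. Fix an increasing, continuous, cofinal map $f : \kappa \rightarrow \lambda$. The set $f^{-1}[T]$ is stationary in $\kappa$. Since $\kappa$ is weakly compact, $f^{-1}[T] \cap \alpha$ is stationary in $\alpha$ for unboundedly many inaccessible $\alpha < \kappa$. For each such $\alpha$, $T \cap f(\alpha)$ is stationary in $f(\alpha)$ in $V[K]$, and hence also in $V[G]$. These two models have the same sequences of ordinals of length less than $\kappa$, so in $V[G]$ as well $\alpha$ is inaccessible and $\cf(f(\alpha)) = \alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be $\bb{P}^*_{\mathrm{On}}$-generic over $V$. By Lemma \ref{factor}, $V[G]$ is a model of ZFC. Moreover, for every successor $j$, each $V$-regular cardinal above $\kappa_j$ has cofinality greater than $\kappa_j$ in $V[G]$. On the other hand, the collapses leave at most two cardinals in each interval $[\kappa_i, \kappa_{i+1})$. The uncountable limit cardinals of $V[G]$ are therefore the $\kappa_i$ for limit $i > 0$, and those that are regular in $V$ stay regular. Thus $\aleph_\omega^{V[G]} = \kappa_\omega$, and the singular cardinals of $V[G]$ are exactly the $\kappa_i$ with $i \in \Lambda$.

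Fix $i \in \Lambda$, and let $\mu = \kappa_i$ and $\lambda = (\mu^+)^V$. By Lemma \ref{factor} with $j = i+1$, every subset of $\lambda$ in $V[G]$ belongs to $V[G_{[0,i]}]$. By Lemma \ref{approach}, $\lambda$ is then the successor of $\mu$ in $V[G]$, and it suffices to verify the two conclusions in $V[G_{[0,i]}]$.

We begin with (2). The set $S_i$ consists of ordinals of cofinality $\omega$. An ordinal of cofinality greater than $\aleph_\omega$ in the extension has cofinality greater than $\kappa_\omega$ in $V$, so $S_i$ does not reflect there. For stationarity, it is enough by Lemma \ref{projection} to show that $\bb{P}^{\{i\}}_{[0,i]}$ forces $S_i$ to be stationary. Let $p_0$ be a condition, and let $\dot{C}$ be a name for a club in $\lambda$. Choose a careful $\leq_{\{i\}}$-decreasing sequence $\langle p_n \mid n < \omega \rangle$ and ordinals $\beta_n$ such that
\[
\max(c^{p_n}_i) < \beta_n < \max(c^{p_{n+1}}_i) \quad \text{and} \quad p_{n+1} \Vdash \beta_n \in \dot{C}.
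\]
Let $\delta = \sup_n \beta_n$. Take a lower bound, using Lemma \ref{careful}(2), and replace its $\bb{B}_i$-part by
\[
\Big( \bigcup_{n < \omega} s^{p_n}_i \cup \{\delta\}, \ \{0, \delta+1\} \Big).
\]
The result is still a $\leq_{\{i\}}$-lower bound, and it forces $\delta \in S_i \cap \dot{C}$.

For (1), let $T \subseteq \lambda$ be stationary in $V[G_{[0,i]}]$. After shrinking $T$, we may assume that its elements all have the same infinite cofinality $\nu < \mu$ in $V$. Choose a successor $m < i$ with $\nu \leq \kappa_m$, taking $m < \omega$ if $\nu < \kappa_\omega$. Let $k = m+1$, $\kappa = \kappa_k$, $\rho = \kappa_m^+$, and $W = V[G_{[k,i]}]$. Then $V[G_{[0,i]}]$ is an extension of $W$ by
\[
\Coll(\rho, {<}\kappa) \times \bb{P}^*_{[0,m)}.
\]
This poset has size $\kappa < \lambda$, so by Fact \ref{small} $T$ has a stationary subset $T' \in W$. By Proposition \ref{reflect}, in $W$ the set $T'$ reflects at some $\delta < \lambda$ whose cofinality is an inaccessible $\alpha \in (\rho, \kappa)$.

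It remains to see that $T' \cap \delta$ stays stationary. In $W$, the poset $\Coll(\rho, {<}\kappa)$ is $\rho$-closed, $\nu < \rho$, and $\alpha \in I[\alpha]$. Identifying $\alpha$ with a club in $\delta$, we see from Fact \ref{shelah} that this collapse preserves the stationarity of $T' \cap \delta$. It also makes $\cf(\delta) = \rho$. The other factor has size $\kappa_m < \rho$, so it preserves both this cofinality and, by Fact \ref{small}, the stationarity of $T' \cap \delta$. Therefore $T$ reflects at $\delta$.
\end{proof}

\section{Questions}

A dense form of bounded stationary reflection at $\aleph_{\omega \cdot 2 + 1}$ is also obtained in \cite{lh}. We have not addressed its global version.

\begin{question}
Can a product of the kind used here give a model in which, for every singular $\mu > \aleph_\omega$, $\mathrm{Refl}(\mu^+)$ holds and every stationary subset of $S^{\mu^+}_\omega$ has a stationary subset reflecting at no member of $S^{\mu^+}_{>\aleph_\omega}$?
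\end{question}

\end{document}
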